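\documentclass[prb,twocolumn,aps,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{On the least excitation energy of a Luttinger liquid after an interaction quench of finite duration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how closely a Luttinger liquid on a ring of length $\LL$ can approach its new ground state when the Luttinger parameter is changed from $K_0$ to $K$ in a finite time. If signals travel at most a distance $\ell<\LL/2$ during the quench, the least excitation energy is $\pi v(K-K_0)^2/[4KK_0\LL\ln\sec(\pi\ell/\LL)]$ at any coupling strength, $v$ being the final sound velocity. The lower bound holds for every causal protocol that locally conserves right and left movers, including inhomogeneous, non-quadratic and dissipative ones. It is attained by a spatially uniform variation of the interaction, which we construct as a limit of sequences of sudden quenches. For $\ell\geq\LL/2$ the ground state can be prepared exactly. For uniform protocols in the infinite system we also find the largest ground-state overlap and the least excess work at finite temperature.
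\end{abstract}

\maketitle

\section{Introduction}

In one-dimensional ultracold gases the interaction can be tuned during an experiment.\cite{rmp} This suggests preparing a correlated ground state by starting from a simpler one and varying the coupling. The low-energy theory of these gases, the Luttinger liquid (LL),\cite{giamarchi} is gapless, so even a slow variation creates excitations. How much of this heating is unavoidable in a given time?

After Cazalilla's solution of the sudden quench,\cite{cazalilla} quenches of duration $T$ were studied by several groups. A linear ramp leaves an energy density of order $\ln T/T^2$,\cite{dhz} and a smooth one leaves $1/T^2$, or $1/T$ at finite temperature.\cite{dt} Recent work obtains the analogous exponents for other driving operators in linear response.\cite{cavalcante} Perfetto and Stefanucci\cite{ps} treated arbitrary sequences of sudden quenches and their continuous limit. From the occupation at zero momentum they concluded that no protocol of finite duration reaches the ground state.

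Two works address the optimization itself. Rahmani and Chamon\cite{rc} found by simulated annealing that the infidelity drops by orders of magnitude once $T$ exceeds a value proportional to the system size. They left open whether it can vanish exactly. B\'acsi, Haque and D\'ora\cite{bhd} considered uniform protocols at weak coupling in the infinite system. They showed that a linear ramp maximizes the overlap and obtained the least energy numerically, leaving open its analytic form and the case of finite coupling. Exact shortcuts are known if a counterdiabatic term\cite{ddc} or a semiclassical sine-Gordon potential\cite{dddc} is added. In related settings, moving fronts prepare critical states in a time proportional to the size,\cite{abs} and light-cone bounds and exact preparation at linear depth have been found for Ising circuits.\cite{hh,mfs}

Here we solve the energy optimization exactly, for any coupling, duration and system size. We allow a much larger class of protocols than a time-dependent coupling, and find that nothing in this class improves on the best uniform quench. The solution also fixes the shortest time in which the ground state can be reached. It shows that the no-go statement of Ref.~\onlinecite{ps} holds on a ring precisely when sound cannot travel half way around it.

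Section~\ref{causal} defines the protocols, proves the lower bound and solves the design problem for sequences of sudden quenches. Section~\ref{cont} takes the continuous limit, proves that the bound is attained, and treats the overlap and finite temperature. Section~\ref{concl} collects the results and their limitations.

\section{Causal quench in a Luttinger liquid}
\label{causal}

We set $\hbar=k_B=1$. In terms of the chiral densities $\rho_\alpha$, $\alpha=R,L$, the LL with contact interactions on a ring of length $\LL$ is
\begin{equation}
H=\frac{\pi}{2}\int dx\,v\left[\frac{(\rho_R+\rho_L)^2}{K}+K(\rho_R-\rho_L)^2\right].
\label{H}
\end{equation}
No momentum cutoff is imposed. Let $\vf=-\frac12\ln K$, let $\epsilon_{R/L}=\pm1$, and let $\bar\alpha$ be the chirality opposite to $\alpha$. The normal-mode densities and their Fourier components are
\begin{align}
J_\alpha&=\rho_\alpha\cosh\vf+\rho_{\bar\alpha}\sinh\vf,\nonumber\\
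b_{\alpha q}&=\sqrt{\frac{2\pi}{q\LL}}\int dx\,e^{-i\epsilon_\alpha qx}J_\alpha(x),
\label{modes}
\end{align}
with $q=q_m=2\pi m/\LL$, $m\geq1$. The $b_{\alpha q}$ are canonical bosons. Up to terms that depend only on the charges $N_\alpha=\int\rho_\alpha\,dx$, one has $H=\sum_{\alpha,q}vq\,b^\dagger_{\alpha q}b_{\alpha q}$.

The liquid starts in the ground state for the parameter $K_0$, and we write $I_\alpha$ and $a_{\alpha q}$ for the operators (\ref{modes}) at $K_0$. The target Hamiltonian has parameters $K\neq K_0$ and $v$. Then $b_{\alpha q}=a_{\alpha q}\cosh\Delta+a^\dagger_{\bar\alpha q}\sinh\Delta$ with $\Delta=\frac12\ln(K_0/K)$. We abbreviate
\begin{equation}
\sigma=\sinh\Delta,\qquad \sigma^2=\frac{(K-K_0)^2}{4KK_0}.
\end{equation}

By a \emph{protocol of range} $\ell$ we mean any unitary evolution during $0\leq t\leq T$ of the liquid, possibly together with an environment in an arbitrary initial state, that has two properties in the Heisenberg picture.

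(A) \emph{Local conservation.} There are Hermitian currents $j_\alpha$, commuting with $N_R$ and $N_L$, such that $\partial_t\rho_\alpha+\partial_xj_\alpha=0$.

(B) \emph{Causality.} For $0\leq t\leq T$ the response function $\langle[j_\alpha(x,t),\rho_{\alpha'}(y,0)]\rangle$, understood as a distribution, vanishes when the distance between $x$ and $y$ exceeds $\ell$.

The basic example is Eq.~(\ref{H}) with arbitrary profiles $K(x,t)$ and $v(x,t)$. With $\rho_\pm=\rho_R\pm\rho_L$ the equations of motion are $\partial_t\rho_\pm+\partial_x(vK^{\pm1}\rho_\mp)=0$. Their characteristics have velocities $\pm v(x,t)$, so $\ell=\int_0^T\max_xv\,dt$, however fast the profile of $K$ moves. A uniform quench at constant velocity has $\ell=vT$. One may also insert pulses generated by non-quadratic polynomials of locally smeared densities and of local auxiliary variables. This includes local measurements with feedback and forward-scattering couplings to local baths. Each layer of non-overlapping pulses adds at most its width to $\ell$.

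Let $n_{\alpha q}=\langle b^\dagger_{\alpha q}(T)b_{\alpha q}(T)\rangle$. Since the charges are conserved, the excitation energy is $\Delta E=\sum_{\alpha,q}vq\,n_{\alpha q}$. The number of excitations is $\mathcal N=\sum_{\alpha,q}n_{\alpha q}$. Our main result is that, for $0<\ell<\LL/2$, their minima over all protocols of range $\ell$ are
\begin{align}
\Delta E_{\min}&=\frac{\pi v}{\LL}\,\frac{\sigma^2}{\ln\sec(\pi\ell/\LL)},
\label{main}\\
\mathcal N_{\min}&=\sigma^2\left(\frac{\LL}{2\ell}-1\right).
\label{number}
\end{align}
Each is attained by a uniform protocol, and both vanish for $\ell\geq\LL/2$.

\subsection{Excitation energy}

We first prove that Eqs.~(\ref{main}) and (\ref{number}) are lower bounds. The idea is to bound each occupation by a response function, which (A) and (B) constrain even when the dynamics is not quadratic.

Define $\beta_{\alpha q}=\langle[a_{\bar\alpha q},b_{\alpha q}(T)]\rangle$. The operator $a_{\bar\alpha q}$ annihilates the initial state, so $\beta_{\alpha q}=\langle a_{\bar\alpha q}b_{\alpha q}(T)\rangle$ and $\langle a_{\bar\alpha q}a^\dagger_{\bar\alpha q}\rangle=1$. The Schwarz inequality gives
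\begin{equation}
n_{\alpha q}\geq|\beta_{\alpha q}|^2 .
\label{schwarz}
\end{equation}

By (A), $J_\alpha(x,T)=J_\alpha(x,0)-\partial_xQ_\alpha(x)$. Here $Q_\alpha=\int_0^T(j_\alpha\cosh\vf+j_{\bar\alpha}\sinh\vf)\,dt$, with $\vf$ at its target value. We insert this in Eq.~(\ref{modes}) and integrate by parts. The first term contributes $\sigma$ to $\beta_{\alpha q}$. In the second, the derivative cancels the factor $1/q$ from the normalization of the two modes. With the notation $\hat f(q)=\int f(r)e^{iqr}dr$, we obtain $\beta_{\alpha q}=\hat f_\alpha(q)$, where
\begin{equation}
f_\alpha(r)=\sigma\delta(r)+\frac{2\pi i\epsilon_\alpha}{\LL}\int dx\,
\langle[Q_\alpha(x),I_{\bar\alpha}(x+\epsilon_\alpha r)]\rangle .
\end{equation}
This kernel is real, and by (B) it is supported in $|r|\leq\ell$. The integral of its second term over $r$ is zero, because $\int I_{\bar\alpha}\,dx$ is a combination of $N_R$ and $N_L$ and so commutes with $Q_\alpha$. Dropping the index $\alpha$, we have
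\begin{equation}
\operatorname{supp}f\subset[-\ell,\ell],\quad
\hat f(0)=\sigma,\quad n_q\geq|\hat f(q)|^2 .
\label{constraints}
\end{equation}

The bound (\ref{number}) follows at once. If $\mathcal N$ is finite, $f$ is square integrable, and Parseval's identity gives
\begin{equation}
\sigma^2+2\sum_{m\geq1}|\hat f(q_m)|^2=\LL\int f^2dr\geq\frac{\LL\sigma^2}{2\ell}.
\label{parseval}
\end{equation}
Equality holds for the flat kernel $f=\sigma/2\ell$ on $[-\ell,\ell]$. Summing over the two chiralities yields the bound.

For the energy we must minimize $\sum_m m|\hat f(q_m)|^2$ under the constraints (\ref{constraints}). This is a classical mixed boundary-value problem, which also arises for viscous flow over a striped wall.\cite{philip} We give a direct solution. Put $\kappa=\pi\ell/\LL$, $y=\pi r/\LL\in(-\pi/2,\pi/2]$ and $u=\cos2\kappa$. The generating function of the Legendre polynomials $P_m$ gives
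\begin{align}
h(z)&\equiv\frac{1-z}{\sqrt{1-2uz+z^2}}=1-\sum_{m\geq1}d_mz^m,\nonumber\\
d_m&=P_{m-1}(u)-P_m(u).
\end{align}
On the circle $z=e^{2iy}$ the radicand equals $4z(\sin^2\kappa-\sin^2y)$, and $1-z=-2ie^{iy}\sin y$. Hence $h$ is real for $|y|>\kappa$, while
\begin{equation}
h=\frac{-i\sin y}{\sqrt{\sin^2\kappa-\sin^2y}}\qquad\text{for }|y|<\kappa .
\label{harc}
\end{equation}
Thus $\operatorname{Re}h$ vanishes on the interval that supports $f$, and $\int f\operatorname{Re}h\,dr=0$. In Fourier components this is the sum rule
\begin{equation}
\sum_{m\geq1}d_m\operatorname{Re}\hat f(q_m)=\hat f(0).
\label{sumrule}
\end{equation}
Parseval's identity is legitimate here. Finite energy means that $f$ lies in the Sobolev space $H^{1/2}\subset L^4$. The function $h$ has only inverse square-root singularities, so it lies in the dual space $L^{4/3}$.

Next consider
\begin{equation}
F(r)=\arccosh\frac{\cos(\pi r/\LL)}{\cos\kappa}\qquad\text{for }|r|\leq\ell,
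\end{equation}
extended by zero. By Eq.~(\ref{harc}), $dF/dy=\operatorname{Im}h=-\sum_md_m\sin2my$ on the whole ring. Therefore $\hat F(q_m)=\LL d_m/4m$. For the zero mode we use
\[
\frac{d}{d\kappa}\int_{-\kappa}^{\kappa}F\,dy
=\int_{-\kappa}^{\kappa}\frac{\tan\kappa\,\cos y\,dy}{\sqrt{\sin^2\kappa-\sin^2y}}=\pi\tan\kappa ,
\]
which gives $\hat F(0)=\LL\ln\sec\kappa$. The sum rule applied to $F$ itself then reads
\begin{equation}
\sum_{m\geq1}\frac{d_m^2}{m}=4\ln\sec\kappa .
\end{equation}
Applying the Schwarz inequality to Eq.~(\ref{sumrule}), we find for each chirality
\begin{equation}
\sum_{m\geq1}m\,n_{q_m}\geq\sum_{m\geq1}m|\hat f(q_m)|^2\geq\frac{\sigma^2}{4\ln\sec\kappa}.
\end{equation}
Multiplying by $2\pi v/\LL$ and adding the two chiralities proves that $\Delta E$ is at least the value (\ref{main}). Equality holds if and only if (\ref{schwarz}) is saturated and both kernels equal
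\begin{equation}
f_*(r)=\frac{\sigma F(r)}{\LL\ln\sec\kappa}.
\label{fstar}
\end{equation}
Every optimal protocol therefore produces the same occupations,
\begin{equation}
n_{q_m}=\sigma^2\left[\frac{P_{m-1}(u)-P_m(u)}{4m\ln\sec\kappa}\right]^2 .
\label{nopt}
\end{equation}

\subsection{Sequences of sudden quenches}

It remains to realize a prescribed kernel, and for this we use uniform protocols. We measure time by the distance $\tau=\int_0^tv\,dt'\in[0,\ell]$ travelled by sound. The instantaneous modes can be written as
\begin{equation}
b_{\alpha q}(\tau)=e^{-iq\tau}\bigl(A\,a_{\alpha q}+B\,a^\dagger_{\bar\alpha q}\bigr),
\quad|A|^2-|B|^2=1 .
\end{equation}
At the end $\hat f(q)=e^{-iq\ell}B$ and $n_q=|B|^2$ for both chiralities, so (\ref{schwarz}) is saturated.

Let $\vf$ jump by $\delta_n$ at $\tau=n\eta$, for $n=0,\dots,N-1$. Write $c_n=\cosh\delta_n$, $s_n=\sinh\delta_n$ and $z=e^{2iq\eta}$. Composing the Bogoliubov transformations, as in Ref.~\onlinecite{ps}, gives
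\begin{align}
A_{n+1}(z)&=c_nA_n(z)+s_nz^nB_n(1/z),\nonumber\\
B_{n+1}(z)&=c_nB_n(z)+s_nz^nA_n(1/z),
\label{rec}
\end{align}
with $A_0=1$ and $B_0=0$. In particular $B_N(1)=\sinh\sum_n\delta_n$.

\emph{Every real polynomial $B(z)=\sum_{k<N}\gamma_kz^k$ equals $B_N$ for some real jumps, which satisfy}
\begin{equation}
\sum_n\ln\cosh^2\delta_n\leq\sum_k\gamma_k^2 .
\label{jensen}
\end{equation}
This is the layer-peeling construction known from stepped transmission lines\cite{riblet} and nonlinear Fourier analysis.\cite{tt} The analogy with impedance matching has also been used for time-varying optical media.\cite{castaldi,galiffi} We include the short proof.

By the Fej\'er--Riesz theorem there is a real polynomial $A$ of degree at most $N-1$, without zeros in $|z|\leq1$, such that $A(0)>0$ and $|A|^2=1+|B|^2$ on $|z|=1$. Suppose that we have such a pair with degrees at most $n$. Put $\tilde A=z^nA(1/z)$ and $\tilde B=z^nB(1/z)$, so that $A\tilde A-B\tilde B=z^n$. The maximum principle gives $|\tilde B/A|<1$ in the closed disc. We may thus define $\tanh\delta_n=\tilde B(0)/A(0)$ and invert one step of Eq.~(\ref{rec}):
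\[
A^-=c_nA-s_n\tilde B,\qquad B^-=c_nB-s_n\tilde A .
\]
The coefficient of $z^n$ in $B^-$ vanishes by the choice of $\delta_n$. For $n\geq1$ so does that in $A^-$, because $A(0)\tilde A(0)=B(0)\tilde B(0)$. Moreover $A^-=A(c_n-s_n\tilde B/A)$ has no zeros in the disc, $A^-(0)=A(0)/c_n$, and $|A^-|^2-|B^-|^2=1$ on the circle. The step can be repeated, and at $n=0$ it returns the pair $(1,0)$. Hence the original polynomial obeys $A(0)=\prod_nc_n$. Finally, $2\ln A(0)$ is the mean of $\ln(1+|B|^2)\leq|B|^2$ over the circle, which proves (\ref{jensen}).

As an example take $\eta=\LL/2N$ and $\gamma_k=\sigma/N$. Then $B(1)=\sigma$, so the sequence ends at $K$, and $n_{q_m}=0$ unless $N$ divides $m$. Thus $N$ sudden quenches empty the lowest $N-1$ modes exactly, at any coupling. These are exact many-mode solutions of the kind sought in Ref.~\onlinecite{rc}, with the intermediate values of $K$ left unrestricted.

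\section{Continuous quenches}
\label{cont}

For a continuous protocol with rate $w=d\vf/d\tau$, Eq.~(\ref{rec}) becomes the Zakharov--Shabat system
\begin{equation}
\frac{dA}{d\tau}=we^{2iq\tau}B^*,\qquad\frac{dB}{d\tau}=we^{2iq\tau}A^* .
\label{zs}
\end{equation}
Iteration gives
\begin{equation}
B(\ell)=\sum_{k\ \rm odd}\ \int_{\ell>\tau_1>\dots>\tau_k>0}\!\!e^{2iq\xi}\prod_{j=1}^kw(\tau_j)\,d\tau_j ,
\label{dyson}
\end{equation}
where $\xi=\tau_1-\tau_2+\dots+\tau_k$ lies in $[0,\ell]$. The $k$th term is bounded by $\|w\|_1^k/k!$, where $\|\cdot\|_p$ is the $L^p$ norm.

\emph{Every real square-integrable kernel $f$ on $[-\ell,\ell]$ is produced by a real rate $w$ on $[0,\ell]$, with}
\begin{equation}
\|w\|_2^2\leq2\|f\|_2^2 .
\label{norm}
\end{equation}
Such characterizations are known in inverse scattering.\cite{km} Here the statement follows from the sequential quench.

Take $\eta=\ell/N$ and let $\gamma_k$ be the integral of $f$ over $[-\ell+2k\eta,-\ell+2(k+1)\eta]$. Then $e^{-iq\ell}B_N\to\hat f(q)$ for each $q$, and $\sum_k\gamma_k^2\leq2\eta\|f\|_2^2$. By (\ref{jensen}) the jumps tend to zero uniformly. The step functions $w_N=\delta_n/\eta$ on $[n\eta,(n+1)\eta)$ therefore satisfy $\limsup\|w_N\|_2^2\leq2\|f\|_2^2$. A subsequence converges weakly in $L^2$ to some $w$, which obeys (\ref{norm}).

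The recursion (\ref{rec}) is exactly Eq.~(\ref{zs}) with rate $w_N$ and with the phase frozen on each step. Hence $B_N$ is given by the series (\ref{dyson}) for $w_N$, with each $\tau_j$ in the exponent rounded down to a multiple of $\eta$. The rounding changes the $k$th term by at most $2|q|k\eta\|w_N\|_1^k/k!$, and the sum of these errors tends to zero. Without the rounding each term converges, since $\prod_jw_N(\tau_j)$ converges weakly in $L^2([0,\ell]^k)$. The factorial bound allows us to sum over $k$, and we conclude that $w$ produces $\hat f(q)$ for every $q$. At $q=0$ this reads $\sinh\int w\,d\tau=\hat f(0)$. The protocol thus ends at $K$ whenever $\hat f(0)=\sigma$.

\subsection{The optimal protocol}

Choosing $f=f_*$ attains Eq.~(\ref{main}), and choosing $f=\sigma/2\ell$ attains Eq.~(\ref{number}). At $\ell=\LL/2$ the flat kernel has
\begin{equation}
\hat f(q)=\sigma\,\frac{\sin(q\LL/2)}{q\LL/2},
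\end{equation}
which vanishes at every $q_m$. For larger $\ell$ one runs this protocol and waits. This completes the proof of the main result.

At constant velocity, \emph{the ground state can be reached if and only if $T\geq\LL/2v$}, whatever the value of $K\neq K_0$. At threshold $b_{\alpha q}(T)$ equals $a_{\alpha q}$ up to a phase, so every Fock state is carried to its adiabatic image. The relation to Ref.~\onlinecite{ps} is that $|\hat f(0)|^2=\sigma^2$ can never vanish, but on a ring $q=0$ is not an oscillator and carries no excitation energy.

The exact shortcut does not require violent driving. By (\ref{norm}), the total variation of $\vf$ is at most $\sqrt{2\ell}\,\|f\|_2=|\sinh\Delta|$, whereas any protocol needs at least $|\Delta|$. For $K_0=1$ and $K=0.4$ these numbers are $0.474$ and $0.458$.

A compactly supported $L^2$ rate in Eq.~(\ref{zs}) is uniquely determined by $B$ as a function of $q$.\cite{km} For $\ell<\LL/2$ the energy-minimizing rate is therefore unique in $L^2$, and the staircases constructed from $f_*$ converge to the optimal $\vf(\tau)$. In Eq.~(\ref{dyson}), replacing $w(\tau)$ by $w(\ell-\tau)$ replaces $f(r)$ by $f(-r)$. Since $f_*$ is even, the optimal rate is symmetric about the midpoint. This extends to all couplings a symmetry found perturbatively in Ref.~\onlinecite{bhd}.

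For $\ell\ll\LL$ the kernel $f_*$ becomes the semicircle $2\sigma\sqrt{\ell^2-r^2}/\pi\ell^2$. With $J_1$ the Bessel function,
\begin{equation}
\frac{\Delta E_{\min}}{\LL}=\frac{v\,(K-K_0)^2}{2\pi KK_0\,\ell^2},\quad
n_q=\sigma^2\left[\frac{2J_1(q\ell)}{q\ell}\right]^2 .
\label{bulk}
\end{equation}
Momenta above a microscopic scale $1/a$ carry only a fraction $O(a/\ell)$ of this energy.

At weak coupling the protocol is explicit. Changing variables from $\tau_1$ to $\xi$ in Eq.~(\ref{dyson}) and using Minkowski's inequality gives
\[
\|2f(2\tau-\ell)-w(\tau)\|_2\leq\|w\|_2\,(\cosh\|w\|_1-1).
\]
Together with (\ref{norm}) this shows that $w=2f_*(2\tau-\ell)+O(\Delta^3)$ in $L^2$. For $\ell\ll\LL$,
\begin{equation}
\frac{d\vf}{d\tau}=\frac{8\Delta}{\pi\ell^2}\sqrt{\tau(\ell-\tau)}+O(\Delta^3).
\end{equation}
These formulas can be compared with the numerical optimization of Ref.~\onlinecite{bhd}, whose coupling is $g_2/v\simeq2\sigma$. There the least energy was found to be $8.0\,(g_2/v)^2\LL/(16\pi vT^2)$, with a protocol fitted to start as $t^{1.4}$. Equation~(\ref{bulk}) shows that the coefficient is exactly $8$, and the semicircle gives the exponent $3/2$.

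\subsection{Ground-state overlap}

For a uniform protocol the probability of ending in the ground state is $\mathcal F=\prod_{q>0}(1+n_q)^{-1}$.\cite{bhd} Let $\nu=\frac12\sigma^2(\LL/2\ell-1)$. By Eq.~(\ref{parseval}), $\sum_{q>0}n_q\geq\nu$, with equality for the flat kernel. Since $1+\sum n_q\leq\prod(1+n_q)\leq e^{\sum n_q}$, the best overlap obeys
\begin{equation}
e^{-\nu}\leq\mathcal F_{\max}\leq\frac{1}{1+\nu}\qquad(\ell\leq\LL/2).
\end{equation}
Hence $1-\mathcal F_{\max}=\nu+O(\nu^2)$ vanishes linearly at threshold and is zero beyond it. This is a sharp transition of the kind suggested in Ref.~\onlinecite{rc}. That work truncates the modes and restricts $K$ and $v$, so its numerical threshold need not coincide with ours.

In the infinite system we use the nonlinear Plancherel identity\cite{swg} for Eq.~(\ref{zs}), which states that $\int_{\mathbb R}\ln(1+|B|^2)\,dq=\pi\|w\|_2^2$ for real $w\in L^2[0,\ell]$. The sum over momenta converges to the integral, because $\hat f$ and its derivative are square integrable. For every such protocol,
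\begin{equation}
-\lim_{\LL\to\infty}\frac{\ln\mathcal F}{\LL}=\frac14\int_0^\ell w^2d\tau\geq\frac{\ln^2(K/K_0)}{16\,\ell},
\end{equation}
with equality only for constant $w$. The ramp that is linear in $\ln K$ thus maximizes the overlap at every coupling. The weak-coupling limit of this result is that of Ref.~\onlinecite{bhd}.

\subsection{Finite temperature}

Let the infinite liquid start at temperature $\Theta$ with sound velocity $v_0$, and put $\lambda=v_0/\Theta$. A uniform protocol raises the thermal occupations by $\coth(\lambda q/2)|B|^2$. The work in excess of the adiabatic value is therefore
\begin{equation}
\frac{W}{\LL}=v\int f\,\mathcal Df\,dr,
\end{equation}
where $\mathcal D$ is the positive operator that multiplies $\hat f(q)$ by $q\coth(\lambda q/2)$. As before, $f$ is supported in $[-\ell,\ell]$ and has integral $\sigma$.

Put $\mu=\pi\ell/\lambda$ and $\zeta=\pi r/\lambda$, and define
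\[
F_\lambda(r)=\arccos\frac{\cosh\zeta}{\cosh\mu}\qquad\text{for }|r|\leq\ell,
\]
extended by zero. Differentiating with respect to $\mu$, as we did for $F$, gives $\int F_\lambda\,dr=\lambda\ln\cosh\mu$. To compute $\mathcal DF_\lambda$, consider
\[
g(r)=\left(1-\frac{\sinh^2\mu}{\sinh^2\zeta}\right)^{-1/2}-1 .
\]
This function is analytic in the strip $0<\operatorname{Im}r<\lambda/2$, decays exponentially along it, and is real on its upper edge. On the real axis write $g=g_1+ig_2$. Then $g_2=(\lambda/\pi)F_\lambda'$ everywhere, and $g_1=-1$ for $|r|<\ell$.

Shifting the Fourier contour to the upper edge and using that $g$ is real there gives
\[
e^{\lambda q/2}(\hat g_1+i\hat g_2)=e^{-\lambda q/2}(\hat g_1-i\hat g_2).
\]
Hence $\hat g_1=-i\coth(\lambda q/2)\,\hat g_2$, that is, $g_1=-(\lambda/\pi)\mathcal DF_\lambda$. We conclude that $\mathcal DF_\lambda=\pi/\lambda$ on $(-\ell,\ell)$.

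It follows that $\int f\,\mathcal DF_\lambda\,dr=\pi\sigma/\lambda$, by the same $L^4$--$L^{4/3}$ pairing as before, and that $\int F_\lambda\mathcal DF_\lambda\,dr=\pi\ln\cosh\mu$. The Schwarz inequality for $\mathcal D$ now bounds $W$ from below, with equality for $f\propto F_\lambda$. This kernel is square integrable and hence realizable. The minimum over uniform protocols is
\begin{equation}
\frac{W_{\min}}{\LL}=\frac{\pi v}{\lambda^2}\,\frac{\sigma^2}{\ln\cosh(\pi\ell/\lambda)}.
\label{thermal}
\end{equation}
It reduces to Eq.~(\ref{bulk}) for $\ell\ll\lambda$ and to $v\sigma^2/\lambda\ell$ for $\ell\gg\lambda$. It thus gives the optimal coefficients of the two power laws of Ref.~\onlinecite{dt}, and the whole crossover between them.

\section{Conclusions}
\label{concl}

We have found the least energy that a finite-time change of the interaction must leave in a LL, Eq.~(\ref{main}), together with the optimal occupations, Eq.~(\ref{nopt}). The lower bound uses only causality and the local conservation of the two chiral charges. Spatial modulation, non-quadratic pulses and local baths that respect these conditions cannot improve on a uniform quench of the same range. The ground state becomes exactly reachable when the range equals half the circumference. For uniform protocols we also obtained the best overlap in the infinite system and near threshold, and the least excess work at any temperature, Eq.~(\ref{thermal}).

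The known shortcuts of shorter duration lie outside our assumptions. The counterdiabatic term\cite{ddc} is nonlocal in the densities, and the sine-Gordon potential\cite{dddc} does not conserve the two charges separately. Our statements concern the continuum theory, and we have not estimated the effect of lattice backscattering or band curvature. At finite coupling the optimal $K(\tau)$ is given by a convergent recursion and not in closed form. We have not proved that it is monotonic, nor treated controls confined to a prescribed interval of $K$.

\end{document}
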